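\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\arabic*)}}
\newcommand{\form}[1]{{\langle #1 \rangle}}
\newcommand{\pfister}[1]{{\langle\!\langle #1 \rangle\!\rangle}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tp}{top}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
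\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The low-dimensional part of $I^n$ in characteristic 2]{On the low-dimensional part of $I^n$ for symmetric bilinear forms in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $F$ be a field of characteristic 2. A non-zero anisotropic symmetric bilinear form of dimension $<2^{n+1}$ in $I^n(F)$ has dimension $2^{n+1}-2^{n+1-\mu}$ for some $1\le\mu\le n$. The forms with $\mu=1$ are similar to Pfister forms, and Scully proved that those with $\mu=2$ are Pfister multiples of Albert forms. We treat the larger values of $\mu$. First, for all $n$ and $\mu$, every such form of norm degree at least $n+4$ is a Pfister multiple of the transfer of the pure part of a Pfister form from a quadratic algebra. This is the shape found by Rost for $14$-dimensional forms in $I^3$ in characteristic not 2. Second, we classify the forms with $\mu=3$ for all $n$: after a separable extension, they belong to the two families predicted by the Kasami-Tokura theorem on Reed-Muller codes. Finally, we show that this prediction fails for every $\mu\ge4$.
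\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field, let $W(F)$ be the Witt ring of non-degenerate symmetric bilinear forms over $F$, and let $I^n(F)$ be the $n$th power of its fundamental ideal. The anisotropic forms of dimension less than $2^{n+1}$ in $I^n(F)$ are expected to be very special. Their dimensions are known:

\begin{theorem}[\cite{Karpenko,Laghribi}] A non-zero anisotropic form of dimension $<2^{n+1}$ whose class lies in $I^n(F)$ has dimension $2^{n+1}-2^{n+1-\mu}$ for some $1\le \mu\le n$. \end{theorem}

We call such a form a form \emph{of level $\mu$ in $I^n(F)$}. The forms of level 1 are similar to Pfister forms by the Hauptsatz of Arason and Pfister. In characteristic 2, the long-conjectured description of the second level was established by Scully:

\begin{theorem}[{\cite[Thm. 1.3]{Scully}}] \label{THMScully} If $\mathrm{char}(F)=2$, then every form of level $2$ in $I^n(F)$ is the product of an $(n-2)$-fold Pfister form and an Albert form. \end{theorem}

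The higher levels were left open in \cite{Scully}. We know of two classification results that reach them, both in characteristic not 2. Rost \cite{Rost} showed that the $14$-dimensional forms in $I^3(F)$ are, up to similarity, transfers of pure parts of $3$-fold Pfister forms. Over the fields $\mathbb{C}((t_1))\cdots((t_m))$, Huang, Ofek and Reichstein \cite{HOR} observed that $I^n$ is a Reed-Muller code, so that a theorem of Kasami and Tokura \cite{KT} sorts the forms of every level into two families.

Assume from now on that $\mathrm{char}(F)=2$. These results suggest two possible shapes for a form $\fb$ of level $\mu$ in $I^n(F)$.
\begin{itemize}
\item We say that $\fb$ is of \emph{transfer type} if $\fb\simeq \fc\otimes s_*(\fp')$. Here $\fc$ is an $(n-\mu)$-fold Pfister form over $F$, the algebra $L$ is $F\times F$ or a quadratic field extension of $F$ (possibly inseparable), $s\colon L\to F$ is a non-zero linear form with $s(1)=0$, and $\fp'$ is the pure part of a $\mu$-fold Pfister form over $L$.
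\item We say that $\fb$ is of \emph{quadric type} if $n\ge 2\mu-2$ and $\fb$ is similar to the product of an $(n+2-2\mu)$-fold Pfister form and a diagonal form with entries $x^v=x_1^{v_1}\cdots x_{2\mu}^{v_{2\mu}}$. Here $x_i\in F^\times$, and $v\in\mathbb{F}_2^{2\mu}$ runs over the solutions of $v_1v_2+\cdots+v_{2\mu-1}v_{2\mu}=1$.
\end{itemize}
Both constructions yield elements of $I^n(F)$. The Kasami-Tokura families are the quadric type and the transfer type with $L=F\times F$. Let us call $\fb$ \emph{standard} if it is of one of the two types over some finite separable extension of $F$. Such extensions preserve anisotropy in characteristic 2.

\begin{question} \label{QUE} Is every form of level $\mu$ in $I^n(F)$ standard? \end{question}

Theorem \ref{THMScully} gives a positive answer for $\mu=2$. We answer the question for every $\mu$. Following \cite{Scully}, the \emph{norm degree} of $\fb$ is $\log_2[K:F^2]$, where $K$ is generated over $F^2$ by the ratios of the non-zero values $\fb(v,v)$. It is at least $n+1$ when $\mu\ge2$, and is $n+\mu$ for the generic form of transfer type with $L=F\times F$. Our first result covers all levels and needs no extension of $F$.

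\begin{theorem} \label{THMlarge} Let $\fb$ be an anisotropic form of dimension $<2^{n+1}$ with $[\fb]\in I^n(F)$. If $\fb$ has norm degree at least $n+4$, then $\fb$ is of transfer type. \end{theorem}

At the third level, no hypothesis on the norm degree is needed.

\begin{theorem} \label{THMthird} Let $n\ge3$, and let $\fb$ be an anisotropic form of dimension $2^{n+1}-2^{n-2}$ with $[\fb]\in I^n(F)$. Then $\fb$ is standard. More precisely, one of the following holds:
\begin{enumerate}
\item $\fb$ is of transfer type over $F$;
\item $n\ge4$, $\fb$ has norm degree $n+2$, $\fb$ is the product of an $(n-4)$-fold Pfister form and a $28$-dimensional form over $F$, and $\fb$ is of quadric type over a finite separable extension of $F$;
\item $\fb$ has norm degree $n+1$, and is of transfer type over a finite separable extension of $F$.
\end{enumerate}
\end{theorem}

The case $n=3$ is a characteristic-2 counterpart of Rost's theorem. The third level is the last at which such a statement holds:

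\begin{theorem} \label{THMexamples} Over suitable fields of characteristic $2$, there exist a non-standard form of level $4$ and norm degree $6$ in $I^5$ and, for each $n\ge5$, a non-standard form of level $n$ and norm degree $n+2$ in $I^n$. Thus Question \ref{QUE} has a positive answer for all $F$ and $n$ if and only if $\mu\le3$. \end{theorem}

We also determine the forms of norm degree $n+1$ at every level over separably closed fields (Theorem \ref{THMneighbours}). We do not obtain a full list of the forms of level $\ge4$ and norm degree $n+2$ or $n+3$. The bound $n+4$ in Theorem \ref{THMlarge} cannot be lowered to $n+2$, but we do not know whether it can be lowered to $n+3$.

Our method differs from that of \cite{Scully}, and uses no function fields of quadrics. We use the embedding of $W(F)$ in $F\otimes_{F^2}F$, familiar from Kato's work \cite{Kato}, under which anisotropic dimension becomes tensor rank. This shows that the differential form $e_n(\fb)$ has fewer than $2^{n+1}$ independent contractions. We study the alternating forms with that property in \S\ref{SECalternating}, and lift their structure back to $\fb$ in \S\ref{SEClarge}. Theorem \ref{THMexamples} is proved in \S\ref{SECsmall}, and Theorem \ref{THMthird} in \S\ref{SECthird}.

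\section{Preliminaries}

Throughout, $F$ has characteristic 2 and $k:=F^2$. We assume $F\neq k$, as there is otherwise nothing to prove. In particular, $k$ is infinite. Our general reference is \cite{EKM}.

\subsection{Symmetric Bilinear Forms} \label{SUBforms} The values $\fb(v,v)$ of a form $\fb$ make up a $k$-subspace $D(\fb)$ of $F$, of dimension $\dim\fb$ when $\fb$ is anisotropic. A \emph{general} Pfister form is a form similar to a Pfister form. We use the following known results.
\begin{itemize}
\item (Hauptsatz; see \cite[Thm. 4.1]{Scully}.) A non-zero anisotropic form in $I^n(F)$ has dimension $\ge2^n$, and is a general Pfister form in the case of equality.
\item (Slot lemma; see \cite[\S6]{EKM}.) If $\fc,\fq$ are Pfister forms with $\fc\otimes\fq$ anisotropic, and $0\ne a\in D(\fc\otimes\fq')$, then $\fc\otimes\fq$ is the product of $\fc\otimes\pfister{a}$ and a Pfister form.
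\item (Kato \cite{Kato}.) Sending $\pfister{a_1,\dots,a_n}$ to $d\log a_1\wedge\cdots\wedge d\log a_n$ defines an injection $e_n\colon I^n(F)/I^{n+1}(F)\to\Omega^n_F$.
\end{itemize}

\begin{lemma} \label{LEMnormalform} Let $\fb$ be anisotropic with $2^n<\dim\fb<2^{n+1}$. Let $L$ be $F\times F$ or a quadratic extension of $F$, and $s\colon L\to F$ a linear form that vanishes on no non-zero ideal. If $[\fb]=[s_*\fp]$ for a general $n$-fold Pfister form $\fp$ over $L$, then $\fb$ is of transfer type.
\begin{proof} The bounds on $\dim\fb$ show that $\fp$ is anisotropic and $s_*\fp$ is isotropic. So $\fp$ represents a unit in $\ker s$. After rescaling $\fp$ and $s$, the form $\fp$ is Pfister and $s(1)=0$. Write $\fp\simeq\fc_L\otimes\fq$ for Pfister forms $\fc$ over $F$ and $\fq$ over $L$, with $\dim\fc$ maximal. As $s_*\form{1}$ is metabolic, $[\fb]=[\fc\otimes s_*\fq']$. If $\fc\otimes s_*\fq'$ were isotropic, then $\fc_L\otimes\fq'$ would represent an element of $F^\times$, and the slot lemma would contradict maximality. \end{proof}
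\end{lemma}

\subsection{Exterior Algebras} \label{SUBexterior} Let $V$ be a finite-dimensional vector space over an infinite field $K$ of characteristic 2, with dual $T$. The commutative algebra $\Lambda T$ acts on $\Lambda V$ by contractions $\iota_P$. For a set $S$ of homogeneous elements of $\Lambda V$, let $B(S)$ be the submodule it generates, and put $\ell(S):=\dim B(S)$. The \emph{support} $\supp S$ is the smallest subspace $V'$ with $S\subset\Lambda V'$. For a non-zero $n$-form $\omega$, put
$$\nu(\omega):=\dim\supp\omega-n.$$
This is $0$ if $\omega$ is decomposable, and at least $2$ otherwise. We have $\ell(\omega)\ge2^n$, because $\Lambda(X_1,\dots,X_n)$ acts freely on $\omega$ when $\omega(X_1,\dots,X_n)\neq0$.

A volume form $\mathrm{vol}$ gives a module isomorphism $\Lambda T\to\Lambda V$, $P\mapsto\iota_P\mathrm{vol}$. We say that corresponding elements are \emph{dual}. If $\omega$ is dual to $\Pi$, then $B(\omega)$ is dual to the ideal $(\Pi)$, the linear factors of $\omega$ span $(\supp\Pi)^\perp$, and those of $\Pi$ span $\ker\omega:=(\supp\omega)^\perp$. We need two standard facts.
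\begin{enumerate}
\item[(D)] A linear space of decomposable $n$-forms has either $n-1$ independent common linear factors or a support of dimension at most $n+1$.
\item[(K)] If $E\subset T$ and $\phi\colon E\to\Lambda^iV$ is linear with $\iota_X\phi(X)=0$ for all $X$, then $\phi(X)=\iota_X\xi$ for some $\xi\in\Lambda^{i+1}V$.
\end{enumerate}
The second holds because $\Lambda V$ is a free, hence injective, $\Lambda E$-module.

For homogeneous $\rho$ and $\eta$, put $g_\rho(\eta):=\ell(\rho,\eta)-\ell(\rho)$. This is the rank of the pairing $\Ann(\rho)\times\Lambda T\to K$, $(P,Q)\mapsto\eta(P\wedge Q)$. Hence
\begin{equation} \label{EQgrowth} g_\rho(\eta)\ge2^{\deg\eta-d}\quad\text{if $\iota_P\eta\ne0$ for some $P\in\Ann(\rho)$ of degree $d$.} \end{equation}
If $V=V'\oplus Kx$ and $\omega=\rho+x\wedge\eta$ with $\rho,\eta\in\Lambda V'$, then
\begin{equation} \label{EQdouble} \ell(\omega)\ge\ell(\rho)+2g_\rho(\eta). \end{equation}
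Indeed, $\omega(P\wedge Q)$ is a non-degenerate pairing on $\Lambda T/\Ann(\omega)$. The image of $\Lambda(x^\perp)$ in this space has dimension $\ell(\rho)+g_\rho(\eta)$, and its radical has dimension $g_\rho(\eta)$.

\subsection{Derivations and Tensors} \label{SUBtensors} Let $K\subset F$ be a finite extension of $k$ with $2$-basis $x_1,\dots,x_m$. Put $V=\Omega^1_{K/k}$ and $T=\Der_k(K)$. The square of a derivation is a derivation. By Jacobson's theorem \cite{Jacobson}, a subspace $E\subset T$ of codimension $d$ that is closed under squaring equals $\Der_{K_0}(K)$, where $K_0=k[x_1,\dots,x_d]$ for a suitable choice of $2$-basis. Then $K$ and $E$ generate the algebra $\End_{K_0}(K)$, and any module over this algebra is spanned over $K$ by elements killed by $E$.

Let $R=K\otimes_kK$, let $J$ be the kernel of the multiplication map $R\to K$, and put $\delta x:=x\otimes1+1\otimes x$. The square-free monomials in the $\delta x_i$ form a basis of $R$ over either factor, and $\delta x\mapsto dx$ identifies $J^i/J^{i+1}$ with $\Lambda^iV$. We write $\ini_i(w)$ for the class of $w\in J^i$. All this is compatible with enlarging $K$. The transposition $w\mapsto w^\top$ induces the identity on $\Lambda V$. For $X\in T$, both $X\otimes1$ and $1\otimes X$ map $J^i$ to $J^{i-1}$ and induce $\iota_X$. \emph{Unless otherwise indicated, scalars and derivations act on the first factor.}

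For a $k$-linear form $\lambda$ on $K$, put $w(\lambda):=(1\otimes\lambda)w$. These elements form a $k$-subspace $U_w$ of $K$, whose dimension is the rank of $w$. The $\End_k(K)$-module generated by $w$ is $K\otimes U_{w^\top}$. Passing to its associated graded module gives
\begin{equation} \label{EQrank} \rk w\ge2^i\quad\text{for all non-zero }w\in J^i. \end{equation}

For a subfield $K_0=k[x_1,\dots,x_d]$, put $\Delta:=\delta x_1\cdots\delta x_d$, and let $\tp\colon K_0\to k$ be the coefficient of $x_1\cdots x_d$. Then $\Delta(\tp(v\,\cdot))=v$ for $v\in K_0$. Multiplication by $\Delta$ identifies $K\otimes_{K_0}K$ with the annihilator of $\delta x_1,\dots,\delta x_d$ in $R$, and shifts the filtration by $d$. For $K_0$-linear $\kappa\colon K\to K_0$, we have
\begin{equation} \label{EQrelative} (\Delta\bar w)(\tp\circ\kappa)=\bar w(\kappa). \end{equation}
Since $K_0=F_0^2$ for $F_0=F(\sqrt{x_1},\dots,\sqrt{x_d})$, everything said about $K/k$ applies to $K/K_0$.

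\begin{lemma} \label{LEMminimal} Let $K_0$ and $\Delta$ be as above, and let $e\in K^\times$.
\begin{enumerate}
\item The elements of $(eK_0\otimes K)\cap J^d$ are the tensors $w=(e\otimes h)\Delta$ with $h\in K$.
\item Let $h\in K^\times$. Then $\ini_{d+1}(w+w^\top)=d(eh)\wedge dx_1\wedge\cdots\wedge dx_d$. If this is zero, then $h/e\in K_0$, $w$ is symmetric, and $\lambda(w(\lambda))=\epsilon\, w(\lambda)^2$ for all $\lambda$, where $\epsilon=\tp(h/e)/h^2\in k$.
\end{enumerate}
\begin{proof} For (1), expand in the monomials in the $\delta x_i$. The formula in (2) follows from $e\otimes h+h\otimes e=e\,\delta h+h\,\delta e$. If the form vanishes, then $eh\in K_0$, so $c:=h/e\in K_0$ and $w=(e\otimes e)c\Delta$ is symmetric. Write $\lambda(e\,\cdot)|_{K_0}=\tp(v\,\cdot)$. Then $w(\lambda)=ecv$ and $\lambda(ecv)=\tp(c)v^2$. \end{proof}
\end{lemma}

\begin{remark} \label{REMlocal} We will once replace $K$ by the local ring $A=K[j]/(j^2-a)$ with $a\in k$, which has the $2$-basis $x_1,\dots,x_m,j$ but need not be reduced. The description of the filtration and Lemma \ref{LEMminimal} hold for $A$ with the same proofs. Jacobson's theorem holds for direct summands of $\Der_k(A)$ that are closed under squaring (cf. \cite{Yuan}). Indeed, such a summand has a basis $D_1,\dots,D_p$ dual to $p$ members $y_1,\dots,y_p$ of the $2$-basis. The $D_i$ commute and have square zero, so $A$ is generated by the $y_i$ and the common kernel of the $D_i$. One can therefore complete the $y_i$ to a $2$-basis with elements of that kernel. \end{remark}

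Tensors may also be viewed as differential operators. Fix $\lambda=\tp(h\,\cdot)\ne0$, where now $K_0=K$, and put $\Phi_w(f):=w(\lambda(f\,\cdot))$. Then $w\mapsto\Phi_w$ is an isomorphism of left $\End_k(K)$-modules $R\to\End_k(K)$ that sends $\Delta$ to $h$. It therefore maps $J^{m-r}$ onto the operators of order $\le r$. The symbol of $\Phi_w$ in $\Lambda^rT$ is dual to $\ini_{m-r}(w)$ with respect to $h^{-1}dx_1\wedge\cdots\wedge dx_m$. The image of $\Phi_w$ is $U_w$, and $\Phi_w$ is self-adjoint for the form $\lambda(uv)$ when $w$ is symmetric.

\subsection{The Tensor of a Bilinear Form} The embedding in the next lemma is well known (cf. \cite{Kato}).

\begin{lemma} \label{LEMtheta} There is an injective ring homomorphism $\theta\colon W(F)\to F\otimes_kF$ with $\theta\form{a}=a\otimes a^{-1}$. If $\fb$ is anisotropic, then $U_{\theta(\fb)}=D(\fb)$. We have $\theta^{-1}(J^n)=I^n(F)$ and $\ini_n\circ\,\theta=e_n$. The image of $\theta$ consists of the symmetric tensors $w$ such that
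\begin{equation} \label{EQW} \lambda(w(\lambda))=w(\lambda)^2\quad\text{for all }\lambda. \end{equation}
\begin{proof} The defining relations $\form{ac^2}=\form{a}$, $\form{a,a}=0$ and $\form{a,b}=\form{a+b,ab(a+b)}$ are checked directly. The entries of an anisotropic diagonal form are linearly independent over $k$, and so are their inverses. This gives the formula for $U_{\theta(\fb)}$, and injectivity. Since $\theta\pfister{a}=(1\otimes a^{-1})\delta a$, the assertions on $I^n(F)$ follow from Kato's theorem by induction. Condition \eqref{EQW} is additive and holds for $\theta\form{a}$. Conversely, it makes a symmetric $w$ an anisotropic form on the dual of $U_w$. So $w=\sum c_ia_i\otimes a_i$ with independent $a_i$ and $c_i\in k^\times$, and \eqref{EQW} forces $c_i=a_i^{-2}$. \end{proof}
\end{lemma}

Let $L=F(j)$ with $j^2=a\in F\setminus k$, and let $s(u+jv)=v$. For $y=u+jv\in L^\times$, the form $s_*\form{y}$ is $\form{v,vy^2}$ if $v\neq0$, and is hyperbolic otherwise. As $\delta(y^2)=v^2\delta a$ and $s(y^{-1})=v/y^2$, we obtain
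\begin{equation} \label{EQtransfer} \theta(s_*\fp)=\delta a\cdot(s\otimes s)\theta(\fp)\quad\text{for all }[\fp]\in W(L). \end{equation}

\subsection{Standing Notation} \label{SUBnotation} In \S\S\ref{SEClarge}--\ref{SECthird}, $\fb$ is an anisotropic form in $I^n(F)$ with $2^n<\dim\fb<2^{n+1}$, scaled so that $U:=D(\fb)$ contains $1$. We take $K=k(U)$, so $m$ is the norm degree. We put
$$t:=\theta(\fb),\qquad\omega:=\ini_n(t)\neq0,\qquad\cM:=K\otimes U,$$
and let $B=\bigoplus B_i\subset\Lambda V$ be the associated graded module of $\cM$. Thus $B\supset B(\omega)$, $\dim B=\dim\fb$, and $B_i=0$ for $i>n$. Moreover,
\begin{equation} \label{EQnormdegree} n+\nu(\omega)\le m\le n+\nu(\omega)+\dim B_n-1. \end{equation}
To see the upper bound, map $X\in\ker\omega$ to the class of $\ini_n(Xt)$ in $B_n/K\omega$. If the class is zero, then $Xt=ft$ for some $f\in K$, so $X(u)=fu$ for all $u\in U$. Then $f=0$ and $X=0$.

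Finally, if $a\in K$ and $da\wedge\omega=0$, then $\delta a\cdot t$ lies in $J^{n+2}$ and has rank $<2^{n+2}$. So by \eqref{EQrank},
\begin{equation} \label{EQfactor} da\wedge\omega=0\quad\Longrightarrow\quad\delta a\cdot t=0. \end{equation}

\section{Alternating Forms with Few Contractions} \label{SECalternating}

In this section, $K$, $V$ and $T$ are as in \S\ref{SUBexterior}.

\subsection{Secant Forms} Let $A=K\oplus Kj$ be a $2$-dimensional $K$-algebra, and let $s\colon A\to K$ be the coefficient of $j$. We call an $n$-form $\omega$ \emph{secant} if, for some such $A$ and some $\nu\ge2$,
$$\omega=s(\zeta),\qquad\zeta=\alpha_1\wedge\cdots\wedge\alpha_{n-\nu}\wedge\zeta_1\wedge\cdots\wedge\zeta_\nu,\qquad\zeta_i=y_i+jz_i,$$
where the $\alpha_i,y_i,z_i\in V$ are linearly independent. We call $S:=s(A\zeta)$ the \emph{pencil} of this presentation. Its non-decomposable elements are the $s(c\zeta)$ with $c\in A^\times$, and these are secant with the same pencil. Put $E:=\bigcap\ker\alpha_i$.

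Suppose for the moment that the $\alpha_i,y_i,z_i$ span $V$. The $\zeta_i$ then identify $E$ with $A^\nu$. For $X\in E$, put $P_X:=X\wedge jX$. An alternating form of positive degree on $E$ is killed by all $P_X$ if and only if it is $s\circ\beta$ for an alternating $A$-multilinear form $\beta$, which is then unique. It follows that $\nu(\omega)=\nu$, and that
\begin{equation} \label{EQsecant} B(S)=\bigcap_{X\in E}\ker\iota_{P_X},\qquad B(S)_n=S,\qquad\ell(\omega)=2^{n+1}-2^{n+1-\nu}. \end{equation}
It also follows that $s$ is injective on the $A$-module of $d$-fold contractions of $\zeta$ when $d<\nu$.

\begin{lemma} \label{LEMpencil} Let $\sigma,\sigma'$ be independent $2$-forms on a $4$-dimensional space, with $\sigma$ non-degenerate. Then $\sigma$ is secant with pencil $K\sigma+K\sigma'$.
\begin{proof} Write $\sigma'(X,Y)=\sigma(jX,Y)$. The endomorphism $j$ is a root of the quadratic polynomial $\Pf(\sigma'+x\sigma)$. Its eigenspaces over $\overline K$ are radicals of non-zero alternating forms, so have dimension 2. The space is therefore free of rank 2 over $A=K[j]$, and $\sigma(X,jX)=0$ for all $X$. \end{proof}
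\end{lemma}

\subsection{The Classification} We begin with the forms dual to bivectors.

\begin{lemma} \label{LEMbivector} Let $\dim T=n+2$, let $\Pi\in\Lambda^2T$ have rank $2r\ge4$ and support $E$, and write $T=E\oplus N$. For homogeneous $\Gamma\in\Lambda T$, put $g(\Gamma)=\dim(\Pi,\Gamma)/(\Pi)$.
\begin{enumerate}
\item $\dim(\Pi)=2^{n+1}-2^{n+1-r}$, and $\Ann(\Pi)$ is generated by $\Pi$ and elements of $\Lambda^rE$.
\item If $r=2$, $\deg\Gamma=2$ and $g(\Gamma)<2^{n-1}$, then $\Gamma\in\Lambda^2E$.
\item If $r=2$, $\deg\Gamma=3$ and $g(\Gamma)<2^{n-2}$, then $\Gamma\equiv\sum_{i=1}^pZ_i\wedge c_i$ modulo $(\Pi)$, where $Z_1,\dots,Z_p\in N$ are independent and $\Pi,c_1,\dots,c_p\in\Lambda^2E$ are independent. Moreover, $g(\Gamma)=2^{n-2}(1-2^{-p})$.
\end{enumerate}
\begin{proof} (1) Write $\Pi=\sum X_i\wedge X_i'$. Multiplication by $\Pi$ makes $\Lambda T$ a complex. It is the tensor product of $\Lambda N$ and the complexes $\Lambda(X_i,X_i')$, whose homology has basis $X_i,X_i'$.

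(2), (3) The algebra $\Lambda E/(\Pi)$ has graded pieces of dimensions $1,4,5$. In it, a non-zero scalar generates an ideal of dimension $10$, and a non-zero vector one of dimension $4$. Let $d$ be the largest degree in $N$ of a term of $\Gamma$. Taking leading monomials in $\Lambda N$ gives $g(\Gamma)\ge10\cdot2^{n-2-d}$ if $d=\deg\Gamma$, and $g(\Gamma)\ge4\cdot2^{n-2-d}$ if $d=\deg\Gamma-1$. The hypotheses thus force $d\le\deg\Gamma-2$. As $\Lambda^3E\subset(\Pi)$, we get the stated shapes. In (3), the annihilator of $\Gamma$ modulo $(\Pi)$ is generated by $E$ and $Z_1\wedge\cdots\wedge Z_p$, which gives $g(\Gamma)$. \end{proof}
\end{lemma}

\begin{proposition} \label{PROPalternating} Let $\omega$ be an $n$-form with $\ell(\omega)<2^{n+1}$ and $\nu(\omega)\ge3$. Then $\omega$ is secant, or else it is \emph{exceptional} in the following sense: $\nu(\omega)=3$, $\ell(\omega)\ge2^{n+1}-2^{n-3}$, and $\Ann(\omega)$ is generated in degrees $\le3$.
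\begin{proof} We may assume that $V=\supp\omega$. Suppose first that $K$ is algebraically closed, and use induction on $\nu=\nu(\omega)$. The $\nu$-vector $\tau$ dual to $\omega$ has no linear factor. If all $\iota_x\tau$ with $x\in V$ were decomposable, then by (D) either they would have a common linear factor, which would divide $\tau$, or $\tau$ would be decomposable. So some $\iota_x\tau$ is not decomposable.

For this $x$, write $\omega=\rho+x\wedge\eta$ as in \eqref{EQdouble}. The form $\rho\in\Lambda^nV'$ is dual to $\iota_x\tau$, so $\nu(\rho)\ge2$. By Lemma \ref{LEMbivector} (1) or by induction, $\ell(\rho)\ge2^{n+1}-2^{n-1}$. Hence $g:=g_\rho(\eta)<2^{n-2}$ by \eqref{EQdouble}. By \eqref{EQgrowth}, $\supp\eta\subset\supp\rho$, and so $\nu(\rho)=\nu-1$.
\smallskip

\noindent{\it Case 1.} $\nu\ge4$. If $\rho$ is exceptional, then $g<2^{n-4}$, and \eqref{EQgrowth} shows that $\Ann(\rho)$ kills $\eta$. Then $\eta=\iota_Y\rho$ for some $Y$, and $Y+\partial/\partial x$ kills $\omega$, a contradiction. So $\rho=s(\zeta)$ is secant and $g<2^{n-3}$. By \eqref{EQgrowth} and \eqref{EQsecant}, $\eta=s(\iota_Y\zeta)$ with $Y\in A\otimes T$. Thus $\omega=s(\zeta+x\wedge\iota_Y\zeta)$, and $\zeta+x\wedge\iota_Y\zeta$ is the product of the forms $\alpha_i+\alpha_i(Y)x$ and $\zeta_i+\zeta_i(Y)x$. After a linear change of the $\alpha_i$, at most one $\alpha_i(Y)$ lies outside $K$. The components of these factors span $V$, which has dimension $n+\nu$, so this is a secant presentation.
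\smallskip

\noindent{\it Case 2.} $\nu=3$. Write $\tau=Z_0\wedge\Pi+\Gamma$, where $\Pi$ and $\Gamma$ are dual to $\rho$ and $\eta$, and use the notation of Lemma \ref{LEMbivector}. Changing $Z_0$ allows us to change $\Gamma$ modulo $(\Pi)$. In particular, $\Gamma\notin(\Pi)$.

If $r\ge3$, then $g<2^{n-3}$, so $\Pi\wedge\Gamma=0$ by \eqref{EQgrowth}. Hence $r=3$ and we may take $\Gamma\in\Lambda^3E$. Then $\dim\supp\tau=7$ and $g\ge\dim\Lambda N=2^{n-4}$, so $\ell(\omega)\ge2^{n+1}-2^{n-3}$.

If $r=2$, we may take $\tau=\sum_{i=0}^pZ_i\wedge c_i$ with $c_0=\Pi$ and $p\ge1$. If $p=1$, then $\omega$ is a product of linear forms and a $3$-form with $6$-dimensional support. There are two such $3$-forms up to equivalence (see \cite{CH}), namely the secant forms for $A=K\times K$ and $A=K[j]/(j^2)$. If $p\ge2$, then \eqref{EQdouble} and Lemma \ref{LEMbivector} (3) again give $\ell(\omega)\ge2^{n+1}-2^{n-3}$.

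We claim that $p\le2$. For $c\in\Lambda^2E$, define $j_c\in\End(E)$ by $c\wedge X=c_0\wedge j_cX$. It is a root of $\Pf(c+xc_0)$. Identifying $\Lambda^4E$ with $K$ and polarizing, we get
$$\Pf(c_0)[j_c,j_{c'}]=(c\wedge c_0)j_{c'}+(c'\wedge c_0)j_c+c\wedge c'.$$
If $p\ge3$, the $c_i$ cannot span a totally isotropic subspace of $\Lambda^2E$, so we may assume that $[j_{c_1},j_{c_2}]\ne0$. The $j_c$ are self-adjoint for the symplectic form $c_0\wedge X\wedge Y$. The commutator therefore corresponds to an alternating form, and has rank $\ge2$. Now set all basis vectors outside $E$ other than $Z_0,Z_1,Z_2$ equal to zero. This does not increase the ratio $\dim(\tau)/\dim\Lambda T$, which was less than $1/4$. Multiplication by $\tau$ on $\Lambda^iE\otimes\Lambda(Z_0,Z_1,Z_2)$ has rank $7$ for $i=0$ and for $i=2$. For $i=1$ it is given by $\sum Z_lj_{c_l}$, whose ranks in degrees $0,1,2$ in the $Z_l$ are $4$, $8+\rk[j_{c_1},j_{c_2}]$ and $4$. The total is at least $32=2^7/4$. This contradiction proves the claim.

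In the cases that remain, $\dim\supp\tau=7$. So $\omega$ is a product of linear forms and a $4$-form $\rho_0$ with $7$-dimensional support. We must show that a form $\rho'$ in these seven variables lies in $B(\rho_0)$ if it is killed by the elements of degree $\le3$ of $\Ann(\rho_0)$. This is clear if $\deg\rho'\le3$. If $\deg\rho'=4$, then $\iota_X\rho'=\iota_{GX}\rho_0$ for some endomorphism $G$. For each polynomial $f$, the expression $\rho_0(f(G)\,\cdot,\cdot,\cdot,\cdot)$ is then an alternating form with kernel $\ker f(G)$. So every non-zero $f(G)$ has rank $\ge4$, and no two of them have product zero. The minimal polynomial of $G$ is therefore linear, and $\rho'\in K\rho_0$. Finally, $\rho'=0$ if $\deg\rho'\ge5$, since the contractions of a non-zero $5$-form are not all proportional.
\smallskip

Now let $K$ be arbitrary. Being exceptional descends from $\overline K$. Suppose that $\omega$ is secant over $\overline K$, and remove its linear factors to get a $\nu$-form $\rho_0$ on a space $E$ of dimension $2\nu$. Let $A$ be the space of $G\in\End(E)$ such that $X\wedge GX$ kills $\rho_0$ for all $X$. Its formation commutes with scalar extension, and its elements correspond to the $\nu$-forms whose contractions by vectors lie in $B(\rho_0)$. Over $\overline K$, these forms make up the pencil, by \eqref{EQsecant} and because $\nu\ge3$. So $A$ is a $2$-dimensional algebra over which $E$ is free, and $\omega$ is secant over $K$. \end{proof}
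\end{proposition}

\begin{corollary} \label{CORspaces} Let $S$ be a space of $n$-forms with $\dim S\ge2$ and $\ell(S)<2^{n+1}$. Then $\dim\supp S=n+1$, or $S$ is the pencil of a secant form.
\begin{proof} If all elements of $S$ are decomposable, apply (D). When there are $n-1$ common factors, $\ell(S)=2^{n-1}(1+\dim S)$, so $\dim S=2$ and the support again has dimension $n+1$.

Otherwise, choose $\omega\in S$ with $\nu(\omega)\ge2$. Every $\eta\in S$ satisfies $g_\omega(\eta)<2^{n+1}-\ell(\omega)\le2^{n-1}$, so we may assume by \eqref{EQgrowth} that $V=\supp\omega$. If $\omega$ is secant with $\nu\ge3$, then \eqref{EQgrowth} and \eqref{EQsecant} put $\eta$ in its pencil. If $\omega$ is exceptional, or dual to a bivector of rank $\ge6$, then \eqref{EQgrowth}, with $d\le3$ or $d=2$ respectively, gives $S=K\omega$, a contradiction. If $\omega$ is dual to a bivector of rank 4, then $S$ is dual to a subspace of $\Lambda^2E$ by Lemma \ref{LEMbivector} (2). Then $\ell(S)=2^{n-2}(5+\dim S)$, so $\dim S=2$ and Lemma \ref{LEMpencil} applies. \end{proof}
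\end{corollary}

\section{Forms of Large Norm Degree} \label{SEClarge}

We now use the notation of \S\ref{SUBnotation}.

\subsection{A Criterion for Transfer Type} We first show that it is enough to lift the pencil of $\omega$ to a suitable pencil of tensors.

\begin{proposition} \label{PROPcriterion} Suppose that $\omega=s(\zeta)$ is secant, with $A$, $S$ and $E$ as in \S\ref{SECalternating}. Let $\cS\subset J^n$ be a $K$-subspace that contains $t$ and maps isomorphically onto $S$. Assume that
\begin{equation} \label{EQP} (\cS+E\cS)\cap J^n=\cS. \end{equation}
Then $\fb$ is of transfer type.
\begin{proof} By Lemma \ref{LEMnormalform}, it suffices to write $[\fb]$ as the transfer of a general $n$-fold Pfister form.
\smallskip

\noindent{\it Case 1.} $A$ is \'etale. Suppose first that $A=K\times K$. Then $\omega=\omega_1+\omega_2$, where the $\omega_i\in S$ are decomposable and their supports meet in dimension $n-\nu\le n-2$. Write $t=t_1+t_2$ accordingly in $\cS$. For $X\in\ker\omega_1\subset E$, condition \eqref{EQP} gives $Xt_1=\beta(X)t_1+\beta'(X)t_2$ with linear forms $\beta,\beta'$. Applying $X$ again, we find $\iota_{X^2}\omega_1=\beta'(X)\iota_X\omega_2$. Both sides vanish, by comparison of supports. So $\beta'=0$, and $\ker\omega_1=\Der_{K_1}(K)$ with $[K_1:k]=2^n$. Ratios of elements of $U_{t_1}$ are killed by $\ker\omega_1$, so $t_1\in eK_1\otimes K$ for some $e$. Thus Lemma \ref{LEMminimal} applies to $t_1$, and likewise to $t_2$.

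The form $\ini_{n+1}(t_1+t_1^\top)=\ini_{n+1}(t_2+t_2^\top)$ is divisible by both $\omega_1$ and $\omega_2$, so is zero. Hence the $t_i$ are symmetric, and $\lambda(t_i(\lambda))=\epsilon_it_i(\lambda)^2$ with $\epsilon_i\in k$. Now \eqref{EQW} for $t$ gives $(1+\sqrt{\epsilon_1})t_1=(1+\sqrt{\epsilon_2})t_2$, so $\epsilon_1=\epsilon_2=1$. By Lemma \ref{LEMtheta} and the Hauptsatz, $t_i=\theta(\fp_i)$ for general $n$-fold Pfister forms $\fp_i$, as required.

If $A$ is a field, apply this over the separable quadratic extension $L=F\otimes_KA$. The Galois group exchanges the $\omega_i$, hence the $t_i$. So $[\fb]$ is the transfer of $\fp_1$ along the trace of $L/F$.
\smallskip

\noindent{\it Case 2.} $j^2=a\in K$. Write $\zeta=\omega'+j\omega$, and let $t'\in\cS$ lift $\omega'$. We first show that $E$ kills $a$. Given $X\in E$, choose $Y\in E$ with $\iota_Y\zeta=j\iota_X\zeta$. By \eqref{EQP}, the tensors $w_1=Xt'+Yt$ and $w_2=Yt'+aXt$ lie in $\cS$. With $Z=Y^2+aX^2\in T$, we have
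\begin{align*} Yw_1+Xw_2&=[X,Y]t'+Zt+X(a)Xt,\\ aXw_1+Yw_2&=a[X,Y]t+Zt'+Y(a)Xt. \end{align*}
Apply $\ini_{n-1}$. The results lie in $B(S)_{n-1}$, which $s$ identifies with the $A$-module $\iota_{A\otimes T}\zeta$. On the left, the second line is $j$ times the first. Comparing the right sides gives $X(a)\iota_X\omega'=Y(a)\iota_X\omega$. These two forms are independent for general $X$, so $E$ kills $a$.

Put $k_1=k(a)$. If $a\in k$, put $\bar t=t$, $\bar t'=t'$ and $d=n$. If $a\notin k$, then $da\wedge\omega=0$, so $\delta a\cdot t=0$ by \eqref{EQfactor}. Since $w_1\in\cS$, the tensor $w=\delta a\cdot t'$ satisfies $Ew\subset Kw$. So ratios of elements of $U_w$ are killed by $E$, whence $\rk w\le2^{n-\nu}$, and $w=0$ by \eqref{EQrank}. We may then write $t=\delta a\cdot\bar t$ and $t'=\delta a\cdot\bar t'$, and we put $d=n-1$. In both cases $\bar t,\bar t'\in K\otimes_{k_1}K$ lie in $J^d$, their span satisfies the analogue of \eqref{EQP}, and
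$$\tau:=\bar t'+j\bar t\in A\otimes_{k_1}K$$
has initial form $\bar\zeta$, where $\bar\zeta=\zeta$ or $\zeta=da\wedge\bar\zeta$, respectively.

We now work in $A\otimes_{k_1}A$ (Remark \ref{REMlocal}), noting that $s$ is the derivation $\partial/\partial j$ and $s\tau=\bar t$. Let $D\in A\otimes\Der_{k_1}(K)$ satisfy $\iota_D\bar\zeta=0$. Then $D\in A\otimes E$, and \eqref{EQP} gives $D\tau=\beta(D)\tau+\beta'(D)s\tau$ with $A$-linear forms $\beta,\beta'$. The derivations of $A$ that preserve $A\tau$ are therefore exactly the $D+\beta'(D)s$. They are closed under squaring and form a direct summand of corank $d+1$. Let $K_1=k_1[x_0,\dots,x_d]$ be their ring of constants, and $\Delta=\delta x_0\cdots\delta x_d$. Extend $\beta'$ to an element of $A\otimes\Omega^1_{K/k_1}$. Then $dx_0\wedge\cdots\wedge dx_d$ is a unit multiple of $(dj+\beta')\wedge\bar\zeta$.

Since $\bar t$ and $\bar t'$ are independent, some value $e=\tau(\kappa)$ is a unit, and then $\tau\in eK_1\otimes K$. Choose $h\in A^\times$ so that $\pi:=(e\otimes h)\Delta$ has initial form $(dj+\beta')\wedge\bar\zeta$. By Lemma \ref{LEMminimal} (1), $\tau+(1\otimes s)\pi=(e\otimes h')\Delta$ for some $h'$. Applying $1\otimes s$ and taking initial forms gives $h'=0$. Hence
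$$\tau=(1\otimes s)\pi,\qquad\bar t=(s\otimes s)\pi.$$
As $\bar t$ is symmetric, $(1\otimes s)(\pi+\pi^\top)$ lies in $K\otimes K$. Its class in degree $d+1$ is a multiple of $\bar\zeta$ defined over $K$. This class is divisible by all the components of the factors of $\bar\zeta$, that is, by $d+\nu\ge d+2$ independent linear forms. So it is zero. Thus $\ini_{d+2}(\pi+\pi^\top)$ is killed by $\iota_s$. Being divisible by $dj+\beta'$, it is also zero. By Lemma \ref{LEMminimal} (2), $\pi$ is symmetric and satisfies \eqref{EQW} up to a factor $\epsilon\in k_1$. Evaluating on $\kappa\circ s$ gives
$$\kappa(\bar t(\kappa))=\epsilon\,\tau(\kappa)^2\quad\text{for all $k_1$-linear }\kappa\colon K\to k_1.$$

If $a\in k$, this and \eqref{EQW} give $t=\sqrt\epsilon\,(t'+\sqrt a\,t)$ over $F$, which contradicts the independence of $t$ and $t'$. So $L=F(j)$ is a field with $L^2=k_1$. We have $\tp(z^2)=s(z)^2$ for $z\in L$, where $\tp\colon k_1\to k$ is the coefficient of $a$. By \eqref{EQrelative}, condition \eqref{EQW} for $t$ now reads $s((1+\sqrt\epsilon)\tau)=0$. Independence forces $\epsilon=1$. Thus $\pi=\theta(\fp)$ for a general $n$-fold Pfister form $\fp$ over $L$, and $[\fb]=[s_*\fp]$ by \eqref{EQtransfer}. \end{proof}
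\end{proposition}

\begin{corollary} \label{CORtop} If $\dim B_n\ge2$ and $m\ge n+2$, then $\fb$ is of transfer type.
\begin{proof} Put $\cS=\cM\cap J^n$, and apply Corollary \ref{CORspaces} to $B_n$. If $B_n$ is the pencil of a secant form, then $\omega$ is not decomposable by \eqref{EQnormdegree}, and Proposition \ref{PROPcriterion} applies.

Suppose instead that $\dim\supp B_n=n+1$. A derivation preserves $\cS$ if and only if it kills $\supp B_n$. These derivations are thus closed under squaring, and form $\Der_{K_1}(K)$ with $[K_1:k]=2^{n+1}$. Choose a basis $(y_i)$ of $K/K_1$, and write $t=\sum(y_i\otimes y_l)t_{il}$ with $t_{il}=t_{li}^\top\in K_1\otimes K_1$. As $\cS$ is stable under $\End_{K_1}(K)$, each row $\sum_l(1\otimes y_l)t_{il}$ lies in $(K_1\otimes U)\cap J^n$. Hence each $t_{il}$ lies in $J^n$, and $\ini_n(t_{il})$ is dual to a vector $D_{il}=D_{li}$ in $T_1=\Der_k(K_1)$.

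The rows of $(D_{il})$ generate a $\Lambda T_1$-module of dimension at most $\dim U<2^{n+1}$. If the matrix $(x(D_{il}))$ has rank $p$ for some linear form $x$ on $T_1$, then multiplying the rows by $\Lambda(\ker x)$ already produces $2^np$ independent elements. So all these symmetric matrices have rank $\le1$, and they are therefore proportional. After changing the basis $(y_i)$, we have $D_{il}=0$ unless $i=l=1$. The other $t_{il}$ lie in $J^{n+1}$ and have rank at most $\rk t$, so they vanish. Then $U\subset y_1K_1$ and $m\le n+1$, a contradiction. \end{proof}
\end{corollary}

\subsection{Lifting the Pencil} When $B_n=K\omega$, the second tensor has to be constructed outside $\cM$.

\begin{lemma} \label{LEMlifting} Suppose that $B_n=K\omega$. Let $S\supsetneq K\omega$ be a space of $n$-forms, and put $E'=\{X\in T\mid\iota_XS\subset B_{n-1}\}$. Assume the following:
\begin{enumerate}
\item If $\phi\colon E'\to\Lambda^nV$ is linear and $\iota_X\phi(X)\in B+B(S)$ for all $X$, then there is $\xi\in\Lambda^{n+1}V$ with $\phi(X)\equiv\iota_X\xi$ modulo $S$ for all $X$;
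\item $\iota_X$ is injective on $S$ for some $X\in E'$.
\end{enumerate}
Then there is $t'\in J^n$ with $\ini_n(t')\in S\setminus K\omega$ and $E't'\subset\cM$. In particular, $\cS=Kt+Kt'$ satisfies \eqref{EQP} for every $E\subset E'$.
\begin{proof} Lift a basis of $S$ to elements $t,w_1,\dots,w_p$ of $J^n$, and put $\cN=\cM+\sum Kw_l$. The associated graded space of $\cN$ is $B+S$. We show by induction on $i\ge n$ that the lifts can be chosen with $E'\cN\subset\cN+J^i$. For $i=n$, this is the definition of $E'$.

Suppose it holds for $i$, and let $w=w_l$. For $X\in E'$, write $Xw\equiv e(X)$ modulo $\cN$, where $e\colon E'\to J^i$ is linear, and put $\phi=\ini_i\circ\,e$. Then
$$X^2w\equiv Xe(X)\pmod{\cN+J^i}.$$
If $i=n$, this says that $\iota_{X^2}\ini_n(w)+\iota_X\phi(X)\in B_{n-1}$. By (1), $\phi(X)\equiv\iota_X\xi$ modulo $S$. Hence $\iota_X\phi(X)\in B_{n-1}$, and so $\iota_{X^2}\ini_n(w)\in B_{n-1}$. As this holds for each $w_l$, the space $E'$ is closed under squaring. If $i>n$, we therefore have $X^2w\in\cN+J^i$, so $\iota_X\phi(X)$ is zero or lies in $S$. It is killed by $\iota_X$, so by (2) it vanishes for general $X$, and hence for all $X$. By (K), $\phi(X)=\iota_X\xi$. In either case, adding to $w$ a lift of $\xi$ to $J^{i+1}$ completes the induction step.

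For $i>m$ we get $E'\cN\subset\cN$. By \S\ref{SUBtensors}, $\cN/\cM$ contains a non-zero element killed by $E'$, and we let $t'\in\sum Kw_l$ represent it. The last assertion holds because $\cM\cap J^n=Kt$. \end{proof}
\end{lemma}

\begin{proposition} \label{PROPsecant} If $B_n=K\omega$ and $\omega$ is secant with $\nu(\omega)\ge3$, then $\fb$ is of transfer type.
\begin{proof} By \eqref{EQnormdegree}, $V=\supp\omega$. We apply Lemma \ref{LEMlifting} to the pencil $S$, and then Proposition \ref{PROPcriterion}. We have $E\subset E'$, and condition (2) holds for general $X\in E$. It remains to check condition (1).

We claim that if $\Psi\colon E\to(B+B(S))_{n-1}$ is a polynomial map with $\iota_X\Psi(X)=0$ for all $X$, then $\Psi$ takes its values in $B(S)$. If not, then by \eqref{EQsecant} both $\iota_{P_Y}\Psi(X)$ and $\iota_{P_X}\Psi(Y)$ are non-zero for general $X,Y$. Choose $\eta,\eta'\in B_{n-1}$ congruent to $\Psi(X),\Psi(Y)$ modulo $B(S)$. In the chain
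$$B(\omega)\subset B(\omega,\eta)\subset B(\omega,\eta,\eta'),$$
$P_Y$ kills the first term but not $\eta$, and $P_X$ kills the second term but not $\eta'$. Each step thus has codimension at least $2^{n-3}$. As $\ell(\omega)\ge2^{n+1}-2^{n-2}$, this gives $\dim B\ge2^{n+1}$, a contradiction.

Let $\phi$ be as in (1). By the claim, $\iota_X\phi(X)=s(\iota_{Y(X)}\zeta)$ for $X\in E$. Here $Y$ is a quadratic map with values in $(A\otimes T)/\ker\zeta\simeq A^n$, where the coordinates are the factors of $\zeta$. Since $\nu\ge3$, the identity $s(\iota_X\iota_{Y(X)}\zeta)=0$ gives $X\wedge Y(X)=0$ in $\Lambda^2A^n$. The non-zero coordinates $\zeta_1,\dots,\zeta_\nu$ of $X$ are part of a system of variables for the polynomial ring $A[E]$. So $Y(X)=c(X)X$ for a $K$-linear map $c\colon E\to A$. By (K), $\phi(X)+s(c(X)\zeta)=\iota_X\xi$ on $E$ for some $\xi$. Subtracting $\iota_X\xi$ from $\phi$, we may assume that $\phi(E)\subset S$.

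Now let $Z\in E'$. Polarizing the hypothesis on $\phi$ gives $\iota_X\phi(Z)\in B+B(S)$ for $X\in E$. By the claim, $\iota_X\phi(Z)\in B(S)$. So each $(n-2)$-form $\iota_{P_Y}\phi(Z)$ is killed by $E$. As $E$ has codimension $n-\nu<n-2$, these forms vanish, and $\phi(Z)\in S$ by \eqref{EQsecant}. \end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{THMlarge}] By the Hauptsatz, $\dim\fb>2^n$. By Corollary \ref{CORtop}, we may assume that $B_n=K\omega$. Then $\nu(\omega)=m-n\ge4$ by \eqref{EQnormdegree}. So $\omega$ is secant by Proposition \ref{PROPalternating}, and Proposition \ref{PROPsecant} applies. \end{proof}

\section{Forms of Small Norm Degree} \label{SECsmall}

\subsection{Norm Degree $n+1$} For $z_i\in F^\times$ and forms $\fp_1,\dots,\fp_\mu$, we have the following identity in $W(F)$:
\begin{equation} \label{EQlinear} \sum_{c\in\mathbb{F}_2^\mu}\form{z^c}\sum_ic_i[\fp_i]=\sum_i\form{z_i}[\fp_i]\prod_{l\ne i}\pfister{z_l}. \end{equation}
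If the $\fp_i$ lie in $I^d(F)$, this class lies in $I^{d+\mu-1}(F)$. The next result says that all forms of norm degree $n+1$ arise in this way.

\begin{theorem} \label{THMneighbours} Suppose that $F$ is separably closed, and that $\fb$ has level $\mu$ and norm degree $n+1$. Put $d=n+1-\mu$. Then $\fb$ is similar to $\perp_{0\ne c\in\mathbb{F}_2^\mu}z^c\fp_c$, where the $\fp_c$ are $d$-fold Pfister forms with a common field of values $K_0$, the map $c\mapsto[\fp_c]$ is additive, and $z_1,\dots,z_\mu$ are $2$-independent over $K_0$. If $\mu\le3$, then $\fb$ is of transfer type.
\begin{proof} Rescale $\fb$ by an element of $K$ so that $1\notin U$, and choose $\lambda$ with $\lambda(U)=0$ and $\lambda(1)=1$. The operator $\Phi=\Phi_t$ has order 1 and kills $1$, so it is a derivation. Its kernel $K_0$ is a field of degree $2^d$ over $k$. Its image $U$ is a $K_0$-space not containing 1, so $K=K_0\oplus U$. For large $N$, the derivation $\Phi^{2^N}$ is diagonalizable over the separably closed field $K_0$, and has kernel $K_0$. Its eigenspaces are therefore lines $K_0z^c$ with $c\in\mathbb{F}_2^\mu$. The derivation $\Phi$ acts on them by scalars $g_c\in K_0$ that are additive in $c$, and $U=\bigoplus_{c\ne0}K_0z^c$.

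Let $\Delta$ be attached to $K_0$, and write $\lambda|_{K_0}=\tp(h\,\cdot)$. The operator of $(z^c\otimes z^{-c})h^{-1}\Delta$ is the projection onto $K_0z^c$, so
$$t=\sum_{c\neq0}(z^c\otimes z^{-c})\,g_ch^{-1}\Delta.$$
The summands are supported on independent subspaces, so each satisfies \eqref{EQW}. Hence $g_ch^{-1}\Delta=\theta(\fp_c)$ for a Pfister form $\fp_c$ with $D(\fp_c)=K_0$. This proves the first statement.

Let $\mu\le3$, and let $\fp_i$ correspond to the $i$th basis vector. We use a counting argument of Chapman \cite{Chapman}. If $\fp_i\simeq\fc\otimes\fq_i$ for a common Pfister form $\fc$ of dimension $\le2^{d-2}$, the spaces $D(\fc\otimes\fq_i')$ have codimension $\dim\fc$ in $K_0$. They therefore have a common non-zero element, and the slot lemma enlarges $\fc$. Thus $\fp_i\simeq\fc\otimes\pfister{w_i}$ for a common $(d-1)$-fold Pfister form $\fc$. The Pfister forms $\fp_c$ and $\fc\otimes\pfister{w^c}$ agree modulo $I^{d+1}(F)$, so are isometric by the Hauptsatz. Hence $\fb$ is similar to $\fc\otimes(\pfister{z_1,\dots,z_\mu}'\perp\pfister{z_1w_1,\dots,z_\mu w_\mu}')$. \end{proof}
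\end{theorem}

\subsection{Non-Standard Forms} Both of our examples are instances of \eqref{EQlinear}. The first rests on the fact, observed in \cite{Chapman}, that four $2$-fold Pfister forms with the same values need not have a common slot.

\begin{proof}[Proof of Theorem \ref{THMexamples}] In both examples $n<2\mu-2$, so only the transfer type has to be excluded. We let $F$ be any finite separable extension of the stated rational function field. The variables then form a $2$-basis of $F$.
\smallskip

\noindent{\it Level 4.} Start from $\mathbb{F}_2(x,y,z_1,\dots,z_4)$. Let $\fp_1,\dots,\fp_4$ be $\pfister{x,y}$, $\pfister{1+x,y}$, $\pfister{x,1+y}$ and $\pfister{1+x,1+y}$. Then $e_2(\fp_i)=g_i\,d\log x\wedge d\log y$, where the $g_i$ are $1$, $x/(1+x)$, $y/(1+y)$ and the product of the last two. They form a basis of $K_0=k(x,y)$ over $k$. Each non-empty sum of distinct $[\fp_i]$ is thus a non-zero element of $I^2(F)$, and its anisotropic representative has value space $K_0$. So the anisotropic representative $\fb$ of \eqref{EQlinear} lies in $I^5(F)$, and has dimension $60$ and norm degree $6$.

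If $\fb$ were of transfer type, then
$$\omega=\sum_ig_i\,d\log x\wedge d\log y\wedge\bigwedge_{l\ne i}d\log z_l$$
would equal $d\log a\wedge\eta$ with $a\in F^\times$ and $\eta$ closed. The relation $da\wedge\omega=0$ says that $\sum g_iz_i\,\partial a/\partial z_i=0$, so $a\in K_0$. Since $a\omega$ is exact, each $ag_i$ lies in $kx+ky+kxy$. This is impossible, as the $ag_i$ span $K_0$.
\smallskip

\noindent{\it Level $n\ge5$.} Start from $\overline{\mathbb{F}}_2(x_1,x_2,z_1,\dots,z_n)$. Choose distinct $r_i\in\overline{\mathbb{F}}_2$, and put $w_i=r_i^3+x_1+r_ix_2$ and $\fp_i=\form{1,w_i}$. The anisotropic part of a non-empty sum of distinct $\fp_i$ has even dimension, non-trivial determinant, and values in $k+kx_1+kx_2$. So it is binary. The anisotropic representative $\fb$ of \eqref{EQlinear} thus has dimension $2^{n+1}-2$ and lies in $I^n(F)$.

For $p,q\in\{1,2\}$, put $\partial_p=\partial/\partial x_p$, $u_{pi}=\partial_p(w_i)/w_i$ and
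$$D_p=\partial_p+\sum_iu_{pi}z_i\frac{\partial}{\partial z_i},\qquad Z_{pq}=\sum_iu_{pi}u_{qi}z_i\frac{\partial}{\partial z_i}.$$
Then $\omega$ is dual to $\Pi=\partial_1\wedge D_2+\partial_2\wedge D_1$. As $\partial_qu_{pi}=u_{pi}u_{qi}$, we have $[\partial_p,D_q]=Z_{pq}$ and $D_1^2=D_2^2=[D_1,D_2]=0$. The coefficients of $z_i\,\partial/\partial z_i$ in $Z_{11},Z_{12},Z_{22},D_1,D_2$ are $w_i^{-2}(1,r_i,r_i^2,w_i,r_iw_i)$. Since $n\geq5$, a Vandermonde determinant shows that these five derivations are independent modulo $\partial_1,\partial_2$. So $\Pi$ has rank 4, and the norm degree is $n+2$. With $E=\supp\Pi$, we have
$$(a_1\partial_1+a_2\partial_2+b_1D_1+b_2D_2)^2\equiv a_1b_1Z_{11}+(a_1b_2+a_2b_1)Z_{12}+a_2b_2Z_{22}\pmod E.$$
The only planes in $E$ closed under squaring are thus $F\partial_1+F\partial_2$ and $FD_1+FD_2$.

Suppose that $\fb$ is of transfer type. If $L$ is \'etale, enlarge $F$ to split it. Then $\omega$ is a sum of two logarithmic decomposable forms, whose kernels are complementary planes in $E$ closed under squaring. This would make $\Pi$ a combination of $\partial_1\wedge\partial_2$ and $D_1\wedge D_2$, which it is not. If $L=F(\sqrt a)$, then $da\wedge\omega=0$ by \eqref{EQtransfer}, so $E$ kills $a$. Then $a\in k(z_1,\dots,z_n)$. But $D_p(z^c)=z^c\,\partial_p(w^c)/w^c$, and $w^c\notin k$ for $c\neq0$. So $a\in k$, a contradiction. \end{proof}

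\section{Classification at the Third Level} \label{SECthird}

We now prove Theorem \ref{THMthird}, so let $\dim\fb=2^{n+1}-2^{n-2}$. If $m=n+1$, then Theorem \ref{THMneighbours}, applied over the separable closure, gives case (3). By Corollary \ref{CORtop}, we may otherwise assume that $B_n=K\omega$, so that $\nu(\omega)=m-n$. Since $\ell(\omega)\le\dim\fb$, the form $\omega$ is not exceptional. Propositions \ref{PROPalternating} and \ref{PROPsecant} therefore settle the case $m\ge n+3$.

\emph{For the rest of this section, $m=n+2$ and $B_n=K\omega$.} Then $\omega$ is dual to a bivector $\Pi$ of rank $2r$, where $r\in\{2,3\}$ by Lemma \ref{LEMbivector} (1). Put $E=\supp\Pi$.

\subsection{Removing a Pfister Factor} If $P=X_1\wedge\cdots\wedge X_r\in\Lambda^rE$ kills $\omega$, we put $\eta_P:=\ini_{n-r+1}(X_1\cdots X_rt)\in B$, a factorization of $P$ being understood.

\begin{lemma} \label{LEMintegrable} If every $\eta_P$ lies in $B(\omega)$, then $E$ is closed under squaring.
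\begin{proof} Let $0\ne X\in E$. Write $\Pi=\sum X_i\wedge X_i'$ with $X_1=X$, and put $Q=X_2\wedge\cdots\wedge X_r$. Then $\eta_{X\wedge Q}=\iota_{Q'}\omega$ for some $Q'$. Computing the initial form of $X^2X_2\cdots X_rt$ in two ways gives $(X^2\wedge Q+X\wedge Q')\wedge\Pi=0$. If $X^2\notin E$, contract with $\alpha\in E^\perp$ such that $\alpha(X^2)=1$. This shows that $Q+X\wedge\iota_\alpha Q'$ annihilates $\Pi$. It is a vector if $r=2$, and a bivector of rank $\le4$ if $r=3$, so it is zero by Lemma \ref{LEMbivector} (1). This contradicts $X\wedge Q\ne0$. \end{proof}
\end{lemma}

\begin{lemma} \label{LEMfactor} Suppose that $E=\Der_{K_0}(K)$, where $K_0=F_0^2$ has degree $2^d$ over $k$ and $d=n+2-2r$. Then there are a $d$-fold Pfister form $\fc$ over $F$ and an anisotropic form $\fd$ in $I^{2r-2}(F_0)$ with $D(\fd)=U$, such that $\fb\simeq\fc\otimes\form{u_1,\dots,u_N}$ whenever $\fd\simeq\form{u_1,\dots,u_N}$. The form $e_{2r-2}(\fd)$ is dual to a non-degenerate bivector in $\Lambda^2E$.
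\begin{proof} By \eqref{EQfactor}, $t=\Delta\bar t$ with $\bar t\in K\otimes_{K_0}K$ symmetric and in $J^{n-d}$. Write $\bar t=\sum c_{il}v_i\otimes v_l$ in a $K_0$-basis of $U$, and put $t^*=\sum\sqrt{c_{ii}}\otimes v_i\in F_0\otimes_{K_0}U$. Then $\kappa(\bar t(\kappa))=t^*(\kappa)^2$ for all $K_0$-linear forms $\kappa$.

For $X\in E$, the operator $X\otimes1+1\otimes X$ preserves the filtration. So
$$X\otimes X=(X\otimes1)(X\otimes1+1\otimes X)+X^2\otimes1$$
lowers it by at most one. If $P$ is a product of fewer than $n-d$ elements of $E$, it follows that $(P\otimes P)\bar t\in J$. This says that $(\sum\sqrt{c_{ii}}\,Pv_i)^2=0$, that is, $(1\otimes P)t^*\in J$. Hence $t^*\in J^{n-d}$.

As $B_n=K\omega$, we have $(K\otimes_{K_0}U)\cap J^{n-d}=K\bar t$. So $t^*=\sqrt\epsilon\,\bar t$ with $\epsilon\in K_0$. By \eqref{EQrelative}, condition \eqref{EQW} for $t$ becomes $\tp(\epsilon)=1$. Now $\epsilon\bar t$ satisfies \eqref{EQW} over $F_0$, and $\epsilon^{-1}\Delta$ satisfies it over $F$ by Lemma \ref{LEMminimal} (2). Let $\fd$ and $\fc$ be the corresponding anisotropic forms. The assertions follow from $t=(\epsilon^{-1}\Delta)(\epsilon\bar t)$. \end{proof}
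\end{lemma}

\subsection{The Case of Rank 4} Here we lift a pencil chosen inside a $3$-dimensional space.

\begin{proposition} \label{PROPrank4} If $r=2$, then $\fb$ is of transfer type.
\begin{proof} The space $E$ is not closed under squaring, since Lemma \ref{LEMfactor} would then give a $7$-dimensional form in $I^2(F_0)$. So $\eta_P\notin B(\omega)$ for some $P=X\wedge Y$. The ideal $\Ann(\omega)$ is generated by the hyperplane of $\Lambda^2E$ orthogonal to $\Pi$, which is spanned by decomposable elements. Hence $\iota_{P'}\eta_P\ne0$ for some $P'=X'\wedge Y'$ in that hyperplane. By the symmetry of $t$,
$$\iota_{P'}\eta_P=\ini_{n-3}\big((XY\otimes X'Y')t\big)=\iota_P\eta_{P'}.$$
The identity $XYXY=X[X,Y]Y+X^2Y^2$ gives $\iota_P\eta_P=0$, and likewise $\iota_{P'}\eta_{P'}=0$. So each step of $B(\omega)\subset B(\omega,\eta_P)\subset B(\omega,\eta_P,\eta_{P'})$ has codimension at least $2^{n-3}$. But $B(\omega)$ has codimension $2^{n-2}$ in $B$. Hence the last term is $B$, and $g_\omega(\eta_P)=2^{n-3}$. By symmetry, $g_\omega(\eta_{P'})=2^{n-3}$ too.

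By Lemma \ref{LEMbivector} (3), $\eta_P$ and $\eta_{P'}$ are dual to $Z\wedge c$ and $Z'\wedge c'$ modulo $(\Pi)$. The relations above show that we may take $Z'=Z$, and that $\Pi,c,c'$ span a $3$-dimensional space $W\subset\Lambda^2E$. Thus $B$ is dual to the ideal generated by $\Pi$ and $Z\wedge W$. We apply Lemma \ref{LEMlifting} to the space $S$ dual to $W$. We have $E'=E\oplus KZ$, and $Z$ satisfies condition (2).

For condition (1), let $\phi\colon E'\to\Lambda^2T$ be linear with $X\wedge\phi(X)\in T\wedge W$ for all $X$. Write $T=KZ\oplus T'$ with $E\subset T'$. If $Z\wedge\psi\in T\wedge W$, then $\psi\in W+Z\wedge T'$. After subtracting a map $X\mapsto X\wedge\xi$, we may therefore assume that $\phi(Z)\in W$. Polarizing, we get $\phi(X)\equiv Z\wedge GX$ modulo $W$ for $X\in E$, where $G\colon E\to T'$ is linear and $X\wedge GX\in W$. The decomposable elements of $W$ lie on a conic, so their supports lie in a hypersurface of $E$. Hence $X\wedge GX=0$ for general $X$, and $G$ is multiplication by a scalar $g$. Then $\phi(X)\equiv X\wedge gZ$ modulo $W$ on all of $E'$, as required.

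Lemma \ref{LEMlifting} now provides $t'$. By Lemma \ref{LEMpencil}, $\omega$ is secant with pencil $K\omega+K\ini_n(t')$, and Proposition \ref{PROPcriterion} finishes the proof. \end{proof}
\end{proposition}

\subsection{The Case of Rank 6} If $r=3$, then $B=B(\omega)$ by comparison of dimensions. Lemmas \ref{LEMintegrable} and \ref{LEMfactor} give the factorization in case (2) of Theorem \ref{THMthird}. Applying them again over the separable closure of $F$, we see that the next result, applied to $\fd$, completes the proof of the theorem.

\begin{proposition} Suppose that $F$ is separably closed, $n=4$ and $r=3$. Then $\fb$ is of quadric type.
\begin{proof} Choose $\lambda=\tp(h\,\cdot)$, put $\Phi=\Phi_t$, and normalize $\Pi$ to be the symbol of $\Phi$. Let $\sigma$ be the $2$-form inverse to $\Pi$. Write $\{f,g\}=\Pi(df,dg)$ and $X_f=\{f,\cdot\}$. The operator $\Phi^2$ has order $\le3$, and its symbol is
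$$[[[\Phi^2,f_1],f_2],f_3]=\sum_{\mathrm{cyclic}}\{f_1,\{f_2,f_3\}\}=d\sigma(X_{f_1},X_{f_2},X_{f_3}).$$
Since $\Phi^2$ corresponds to an element of $\cM$ and $B=B(\omega)$, this symbol is a multiple of $\Pi$. So $d\sigma=\gamma\wedge\sigma$ for a $1$-form $\gamma$. Then $d\gamma\wedge\sigma=0$, so $d\gamma=f\sigma$ by Lemma \ref{LEMbivector} (1). If $f\neq0$, differentiating gives $\gamma=df/f$. So $\gamma$ is closed in any case.

We first show that $\lambda$ can be chosen with $d\sigma=0$, and that then $\lambda(1)\ne0$. We use the divided powers $\sigma^{(i)}$, which are the elementary symmetric functions of the terms in any expression of $\sigma$ as a sum of decomposable forms. We also use the Cartier operator $C$. It is a ring homomorphism from closed forms to $\Omega^\bullet_F$ that kills exact forms, fixes logarithmic forms and sends $f^2$ to $f$. In particular, $C(\omega)=\omega$. We have
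$$\sigma^{(3)}=c\,h^{-1}dx_1\wedge\cdots\wedge dx_6,\qquad\sigma^{(2)}=\iota_\Pi\sigma^{(3)}=c\,\omega$$
for some $c\in K^\times$. As $d\sigma^{(2)}=\sigma\wedge d\sigma=0$ and $\omega$ has no linear factor, $c\in k$.

The operators $\nabla_i=\partial/\partial x_i+\gamma(\partial/\partial x_i)$ commute, and their squares lie in $k$. If some $\nabla_i$ is invertible, then the complex $(\Lambda V,d+\gamma)$ is exact, because $\nabla_i$ acts on it as a null-homotopic map. Then $\sigma=d\beta+\gamma\wedge\beta$ for some $\beta=\sum f_i\,dx_i$, and
$$\sigma^{(2)}=\sum_{i<l}\big(df_i\wedge df_l+\gamma\wedge d(f_if_l)\big)\wedge dx_i\wedge dx_l$$
is exact. This contradicts $C(\omega)=\omega$. So the $\nabla_i$ are nilpotent and kill a common $f\ne0$, and then $f\sigma$ is closed. Replacing $h$ by $h/f$, we may assume that $d\sigma=0$. Now $\sigma$ is a sum of terms $df\wedge dx_i$ and $f^2\,d\log x_i\wedge d\log x_l$, so $C(\sigma^{(i)})=C(\sigma)^{(i)}$. As $C(\sigma)^{(2)}=\sqrt c\,\omega$, the form $C(\sigma)$ has rank 6. Hence $\sigma^{(3)}$ is not exact, which means that $\tp(h^{-1})\ne0$. So $\lambda(1)=h^2\tp(h^{-1})\ne0$, and the form $\lambda(uv)$ on $K$ is anisotropic.

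Since $d\sigma=0$, the operator $\Phi^2$ has order $\le2$, so $\Phi^2=\epsilon\Phi$ with $\epsilon\in K$. Then $[\Phi,\epsilon]\Phi=0$, so $X_\epsilon\wedge\Pi=0$ and $\epsilon\in k$. Let $\mathfrak g$ be the $k$-space of self-adjoint operators of order $\le1$ that commute with $\Phi$. It is closed under squaring. For $f\in K$, the operator $H_f=[\Phi,f]+\epsilon f$ has symbol $X_f$, and it lies in $\mathfrak g$ because $H_f\Phi=\Phi f\Phi=\Phi H_f$.

Let $\mathfrak t\subset\mathfrak g$ be a maximal subspace of commuting operators that are diagonalizable over $k$, and let $e\in K^\times$ be a common eigenvector. If $H\in\mathfrak t$ has symbol $X$, then $H(ef)=H(e)f+eX(f)$. So the symbols are simultaneously diagonalizable derivations. They define a grading of $K$ whose components are lines over their field of constants $K_1$. If $f$ is homogeneous, then $[H,H_f]=H_{X(f)}\in kH_f$, so $H_f^2$ commutes with $\mathfrak t$. For large $N$, the operator $H_f^{2^N}$ is diagonalizable, hence lies in $\mathfrak t$, and so $X_f^{2^N}$ kills $K_1$. But $X_f=H_f+H_f(1)$ is self-adjoint for an anisotropic form, so has the same kernel as its powers. Thus $\{f,K_1\}=0$ for all $f$, and $K_1=k$ because $\Pi$ is non-degenerate.

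The eigenspaces of $\mathfrak t$ are therefore the lines $k\,ex^v$, $v\in\mathbb{F}_2^6$, for a new, homogeneous $2$-basis $x_1,\dots,x_6$. They are mutually orthogonal, and $\Phi$ acts on them by $\epsilon Q(v)$ for some function $Q\colon\mathbb{F}_2^6\to\mathbb{F}_2$. So $t$ is diagonal in the basis $(ex^v)$, and \eqref{EQW} gives $\fb\simeq\perp_{Q(v)=1}\form{ex^v}$. Triple commutators of $\Phi$ with monomials vanish, so all third differences of $Q$ vanish. Thus $Q$ is a polynomial of degree $\le2$ that takes the value $1$ exactly $28$ times. By Dickson's classification of quadratic polynomials over $\mathbb{F}_2$, an affine change of variables turns $Q$ into $v_1v_2+v_3v_4+v_5v_6$. Hence $\fb$ is of quadric type. \end{proof}
\end{proposition}

\begin{thebibliography}{EKM08}

\bibitem[Cha18]{Chapman} A. Chapman, \emph{Common slots of bilinear and quadratic Pfister forms}, arXiv:1712.10178.

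\bibitem[CH88]{CH} A. M. Cohen and A. G. Helminck, \emph{Trilinear alternating forms on a vector space of dimension 7}, Comm. Algebra 16 (1988), 1--25.

\bibitem[EKM08]{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

\bibitem[HOR26]{HOR} N. Huang, D. Ofek and Z. Reichstein, \emph{Quadratic forms and Reed-Muller codes}, arXiv:2611.39314.

\bibitem[Jac44]{Jacobson} N. Jacobson, \emph{Galois theory of purely inseparable fields of exponent one}, Amer. J. Math. 66 (1944), 645--648.

\bibitem[Kar04]{Karpenko} N. Karpenko, \emph{Holes in $I^n$}, Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 973--1002.

\bibitem[KT70]{KT} T. Kasami and N. Tokura, \emph{On the weight structure of Reed-Muller codes}, IEEE Trans. Inform. Theory 16 (1970), 752--759.

\bibitem[Kat82]{Kato} K. Kato, \emph{Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two}, Invent. Math. 66 (1982), 493--510.

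\bibitem[Lag07]{Laghribi} A. Laghribi, \emph{Sur le d\'eploiement des formes bilin\'eaires en caract\'eristique 2}, Pacific J. Math. 232 (2007), 207--232.

\bibitem[Ros99]{Rost} M. Rost, \emph{On 14-dimensional quadratic forms, their spinors, and the difference of two octonion algebras}, preprint, 1999.

\bibitem[Scu24]{Scully} S. Scully, \emph{On the holes in $I^n$ for symmetric bilinear forms in characteristic 2}, arXiv:2409.02061.

\bibitem[Yua70]{Yuan} S. Yuan, \emph{Inseparable Galois theory of exponent one}, Trans. Amer. Math. Soc. 149 (1970), 163--170.

\end{thebibliography}

\end{document}
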